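\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Area}{Area}

\title[Stable disks and fundamental groups]{Stable disks and fundamental groups of manifolds with positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Fraser states that the fundamental group of a compact manifold $M^n$ with positive isotropic curvature (PIC), $n\ge5$, has no subgroup isomorphic to $\Z\oplus\Z$. We give a short proof, valid for all $n\ge4$, which uses minimal disks in place of minimal tori. One explicit test function in the stability inequality leads to a linear isoperimetric inequality, so that $\pi_1(M)$ is word hyperbolic. The argument needs no coverings, no twisting bundles and no Ricci flow. It also avoids a step in the proof by tori, the passage to a subgroup of large systole, which we show to be invalid for general compact manifolds.
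\end{abstract}

\maketitle

\section{Introduction}

Positive curvature limits the size of stable minimal submanifolds, and through them it limits topology. For surfaces of arbitrary codimension the appropriate curvature condition was found by Micallef and Moore \cite{MM}, who showed that a compact simply connected manifold satisfying it is homeomorphic to a sphere.

To state the condition, extend the metric of $M$ to $TM\otimes\C$ as a complex bilinear form $(\cdot,\cdot)$, put $\la v,w\ra=(v,\bar w)$, and extend the curvature tensor complex linearly. A vector $v$ is \emph{isotropic} if $(v,v)=0$, and a subspace is isotropic if all of its vectors are.

\begin{definition}
A Riemannian manifold of dimension $n\ge4$ has \emph{positive isotropic curvature} (PIC) if $\la R(v,w)\bar w,v\ra>0$ whenever $\{v,w\}$ is a unitary basis of an isotropic two-plane.
\end{definition}

Connected sums of copies of $S^1\times S^{n-1}$ carry PIC metrics \cite{MW}, so every finitely generated free group occurs as a fundamental group. In the opposite direction there is the following statement, which for $n\ge5$ is the main theorem of Fraser's paper \cite{F2}. Compact manifolds are assumed to be connected and without boundary.

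\begin{theorem}\label{thm:main}
If $M^n$, $n\ge4$, is a compact Riemannian manifold with PIC, then no subgroup of $\pi_1(M)$ is isomorphic to $\Z\oplus\Z$.
\end{theorem}

There are two known approaches. The first, that of \cite{F2}, shows that a stable minimal torus cannot have large systole. This estimate was extended to dimension four in \cite{BS}, made quantitative by Fraser and Schoen \cite{FS}, and carried to all genera by Li and Wang \cite{LW}. To deduce Theorem \ref{thm:main} from it, one needs a rank two subgroup of $\Z\oplus\Z$ whose nontrivial elements are represented only by long loops. In \cite[Lemma 3.1]{F2} this is derived, for an arbitrary compact manifold, from the assertion that only finitely many elements of $\pi_1(M)$ are freely homotopic to loops of bounded length. What compactness gives is finitely many \emph{conjugacy classes}. That suffices when $\pi_1(M)$ is residually finite, but not in general.

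\begin{example}\label{ex}
The multiplication table of $P=\Q^2\rtimes GL_2(\Q)$ is a recursive presentation. By Higman's theorem \cite{Hi}, $P$ therefore embeds in a finitely presented group, and hence in $\pi_1(M)$ for some compact $M$ of any given dimension $n\ge5$. Let $\Sigma$ be an immersed torus representing $G=\Z^2\subset\Q^2$. All rank two subgroups of $G$ are conjugate in $P$. So the single torus $\Sigma$ represents every one of them, $k\Z\oplus k\Z$ included, after a change of the path to the base point. A degree one map $f:\Sigma\to S^2$ with $|df|<\varepsilon$ can exist only if $\varepsilon^2\Area(\Sigma)\ge4\pi$. Thus the conclusion of \cite[Lemma 3.1]{F2} fails for this $M$. Restricting to tori of least area does not help, since the least area is independent of $k$.
\end{example}

The example leaves the systole estimates untouched. It shows that a further use of the curvature hypothesis is needed to get from them to Theorem \ref{thm:main}.

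The second approach is to classify PIC manifolds. This is done by Ricci flow with surgery \cite{CTZ,B,Che,Cho,BT}, with the treatment of incompressible space forms in \cite{Hu}, or in dimensions five and six by the method of Chow and Wang \cite{CW1}. It leads to the stronger conclusion that $\pi_1(M)$ is virtually free, but it is long and deep.

We give a direct proof, based on the following estimate. Let $D\subset\C$ be the open unit disk. By a \emph{minimal disk spanning} a smooth embedded closed curve $\gamma$ we mean a smooth conformal harmonic map $u:\bar D\to M$ whose restriction to $\p D$ is a monotone parametrization of $\gamma$. Branch points are allowed. The disk is \emph{stable} if the second variation of area is nonnegative for normal variations with compact support in $D$. With $k_\gamma$ the curvature vector of $\gamma$, put
\[
 L(\gamma)=1+\int_\gamma(1+|k_\gamma|)\,ds .
\]

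\begin{theorem}\label{thm:area}
Let $M^n$, $n\ge4$, be a compact Riemannian manifold with PIC. There is a constant $C$, depending only on $M$, such that every stable minimal disk $u$ spanning a curve $\gamma$ satisfies $\Area(u)\le C\,L(\gamma)$.
\end{theorem}

It follows that $\pi_1(M)$ is word hyperbolic, which gives Theorem \ref{thm:main} however the subgroup might sit in $\pi_1(M)$.

Here is the idea. Over a disk, holomorphic isotropic normal sections come from a linear boundary value problem. They produce a weight $F\ge1$, equal to $1$ on the boundary, for which stability reads $4\int F\phi^2\le\int F|\n\phi|^2$. We have no upper bound for $F$, so ordinary cut-off functions are of no use. We take instead $\phi=1-\psi/F$, where $\Delta\psi=\psi$ and $\psi=1$ on the boundary. After one integration by parts the weight is absorbed. What remains implies that the capacity of the boundary is at least a fixed multiple of the area, and a logarithmic cut-off shows that this is impossible if the boundary is relatively short.

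The complex form of the second variation is due to Siu and Yau \cite{SiY}, Micallef \cite{Mi}, and Micallef and Moore \cite{MM}. Holomorphic sections with real boundary values, and the isotropic sections formed from them, are taken from Fraser's work on free boundary disks \cite{F1}. The estimate for parallel curves in the Appendix is of the kind introduced by Fiala \cite{Fi} and Hartman \cite{Ha}. Detecting hyperbolicity by minimal disks goes back to Gromov \cite{G1}. It was also proposed to study $\pi_1$ of a PIC manifold by bounding the \emph{radius} of stable disks in terms of a lower bound for the isotropic curvature (see \cite{G2,RW}), but Chow and Wang \cite{CW2} have shown that there is no such bound. Theorem \ref{thm:area} and the test function that proves it appear to be new.

\section{Proof of the theorem}

Below, $C$ denotes various constants depending only on $M$. We quote two classical results, both valid for every compact Riemannian manifold $M$.

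\begin{itemize}
\item[(P)] Every contractible smooth embedded closed curve is spanned by a minimal disk of least area, which is in particular stable. Existence is due to Morrey \cite{Mo}, and smoothness up to the boundary to Heinz and Hildebrandt \cite{HH}.
\item[(H)] Suppose that every contractible Lipschitz loop of length $l$ bounds a Lipschitz disk of area at most $C(l+1)$. Then $\pi_1(M)$ has linear Dehn function \cite{Br,BuT}. It is therefore word hyperbolic and contains no $\Z\oplus\Z$ (\cite{G1}; see \cite[III.H.2.9 and III.$\Gamma$.3.10]{BH}).
\end{itemize}

\subsection*{Theorem \ref{thm:area} implies Theorem \ref{thm:main}}
Cut a contractible loop of length $l$ into $m\le C(l+1)$ arcs, $m\ge3$, each much shorter than the injectivity radius. Move the division points slightly into general position and join consecutive ones by geodesics. Since $n\ge3$, the resulting polygon is embedded. Rounding its corners gives a smooth embedded curve $\gamma$ with $L(\gamma)\le Cm$. The loop and $\gamma$ cobound an annulus of area at most $Cm$, obtained by coning off $m$ small quadrilaterals. By (P) and Theorem \ref{thm:area}, $\gamma$ bounds a disk of area at most $Cm$. Now (H) applies. \qed

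\subsection*{Proof of Theorem \ref{thm:area}}
Scale the metric so that all isotropic curvatures are at least $2$. Write $A=\Area(u)$ and $L=L(\gamma)$. We may assume $A\ge L$. Let $\lambda^2|dz|^2$ be the induced metric on $D$, and let $da$, $\n$, $\Delta$ and $K$ be its area element, gradient, Laplacian and Gauss curvature. Integrals are taken with respect to $da$ unless another measure is shown. The expressions $|\n f|^2da$ and $\Delta f\,da$ agree with their Euclidean counterparts, so branch points do not affect integration by parts.

The branch points in $D$ are isolated, and the normal bundle $N$ extends smoothly across them. Its rank is $n-2\ge2$. The operator $\n^\perp_{\bar z}$ makes $E=N\otimes\C$ a holomorphic bundle. Stability means that
\[
 \int_D\Big(\la R(s,u_z)u_{\bar z},s\ra+|(\n_zs)^\top|^2\Big)\,dx\,dy\le\int_D|\n^\perp_{\bar z}s|^2\,dx\,dy
\]
for compactly supported sections $s$ of $E$ (see \cite{Mi,MM}). If $s$ is isotropic, then $s$ and $u_z$ are orthogonal and span an isotropic subspace. Since $|u_z|^2=\lambda^2/2$, the curvature term is then at least $\lambda^2|s|^2$.

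Let $\Omega$ be a smooth simply connected domain with $\bar\Omega\subset D$. Suppose that $s$ is holomorphic and isotropic on $\bar\Omega$, and that $\phi$ is a smooth real function on $\bar\Omega$ vanishing on $\p\Omega$. Applying the inequality to $\phi s$ gives
\begin{equation}\label{eq:stab}
 4\int_\Omega\phi^2|s|^2\le\int_\Omega|\n\phi|^2|s|^2 .
\end{equation}

\medskip\noindent\emph{The weight.}
Consider the holomorphic sections of $E$ over $\bar\Omega$ that are real on $\p\Omega$. In an orthonormal frame of $N$ they are the $\C^{n-2}$-valued solutions of
\[
 \p_{\bar z}e+\omega e=0\ \text{ in }\Omega,\qquad \operatorname{Im}e=0\ \text{ on }\p\Omega,
\]
where $\omega$ is a smooth matrix function. With this boundary condition, $\p_{\bar z}:W^{1,2}\to L^2$ is onto and has kernel $\R^{n-2}$; this is the classical Schwarz problem. The term $\omega e$ is a compact perturbation and does not change the index. So the solutions form a real vector space of dimension at least $n-2\ge2$. They are smooth on $\bar\Omega$ by elliptic regularity.

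For two solutions $e,e'$, the function $(e,e')$ is holomorphic and real on $\p\Omega$, hence a real constant. This bilinear form is positive definite, because $(e,e)=|e|^2$ on $\p\Omega$ and a holomorphic section vanishing on $\p\Omega$ is zero. Choose solutions $e_1,e_2$ with $(e_i,e_j)=\delta_{ij}$. The sections $s_\pm=\frac12(e_1\pm ie_2)$ are then holomorphic and isotropic. Put
\[
 F=|s_+|^2+|s_-|^2=\tfrac12\big(|e_1|^2+|e_2|^2\big),\qquad w=\log F .
\]
We have $|e_j|^2\ge|(e_j,e_j)|=1$, with equality where $e_j$ is real. Hence
\[
 w\ge0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\p\Omega .
\]
Adding the inequalities \eqref{eq:stab} for $s_+$ and $s_-$ gives
\begin{equation}\label{eq:weighted}
 4\int_\Omega F\phi^2\le\int_\Omega F|\n\phi|^2 .
\end{equation}

We also need a lower bound for $\Delta w$. Regard $e=(e_1,e_2)$ as a holomorphic section of $E\oplus E$. Then
\[
 \p_{\bar z}\p_z\log|e|^2=\frac{|\n_z^\perp e|^2|e|^2-|\la\n_z^\perp e,e\ra|^2}{|e|^4}+\frac{\la R^\perp(\p_{\bar z},\p_z)e,e\ra}{|e|^2},
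\]
and the first term on the right is nonnegative. Let $B$ be the second fundamental form. The Ricci equation gives $|R^\perp|\le C(1+|B|^2)$, and the Gauss equation gives $|B|^2\le C-2K$. Therefore, away from the branch points,
\begin{equation}\label{eq:bochner}
 \Delta w\ge-V,\qquad\text{where } V=C(1+|K|).
\end{equation}
The function $V$ does not depend on $\Omega$, and $\int_DV\le CA$ by Lemma \ref{lem}(a) of the Appendix.

\medskip\noindent\emph{The test function.}
Let $\psi$ solve $\Delta\psi=\psi$ in $\Omega$ with $\psi=1$ on $\p\Omega$. This is the smooth equation $\psi_{xx}+\psi_{yy}=\lambda^2\psi$, and $0<\psi\le1$ by the maximum principle. We claim that
\begin{equation}\label{eq:key}
 \Area(\Omega)\le\int_\Omega(5+V)\,\psi .
\end{equation}
Take $\phi=1-\psi/F$, which vanishes on $\p\Omega$. Then $F\phi^2\ge F-2\psi$, and
\[
 F|\n\phi|^2=e^{-w}|\psi\n w-\n\psi|^2\le2\psi e^{-w}|\n w|^2+2|\n\psi|^2 .
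\]
For the last term we have $\int_\Omega|\n\psi|^2=\int_\Omega(1-\psi)\Delta\psi\le\int_\Omega\psi$. For the other, let $H=w+e^{-w}-1$. Then $0\le H\le w\le F$, and both $H$ and $\n H=(1-e^{-w})\n w$ vanish on $\p\Omega$. By \eqref{eq:bochner},
\[
 \Delta H=e^{-w}|\n w|^2+(1-e^{-w})\Delta w\ge e^{-w}|\n w|^2-V .
\]
Green's formula now gives
\[
 \int_\Omega\psi e^{-w}|\n w|^2\le\int_\Omega H\Delta\psi+\int_\Omega V\psi\le\int_\Omega F+\int_\Omega V\psi .
\]
Substituting these bounds in \eqref{eq:weighted}, we obtain
\[
 4\int_\Omega F-8\int_\Omega\psi\le2\int_\Omega F+2\int_\Omega V\psi+2\int_\Omega\psi .
\]
Since $F\ge1$, this proves \eqref{eq:key}.

\medskip\noindent\emph{The area bound.}
Let $\zeta$ solve $\Delta\zeta=\zeta$ in $D$ with $\zeta=1$ on $\p D$, so that $0<\zeta\le1$. Let $\tau\in(0,1)$ be a regular value of $\zeta$. Each component $\Omega$ of $\{\zeta<\tau\}$ is smooth and has closure in $D$. It is simply connected because $\zeta$ is subharmonic. On $\Omega$ we have $\psi=\zeta/\tau$, so summing \eqref{eq:key} over the components gives
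\[
 \Area\{\zeta<\tau\}\le\frac1\tau\int_{\{\zeta<\tau\}}(5+V)\,\zeta .
\]
By Sard's theorem this holds for almost every $\tau$. Integrate it over $(0,1)$ with respect to $d\tau/\tau$. By Fubini's theorem,
\[
 \int_D\log\frac1\zeta\le\int_D(5+V)(1-\zeta)\le C_1A ,
\]
with $C_1$ depending only on $M$. Jensen's inequality then yields $\int_D\zeta\ge e^{-C_1}A$.

On the other hand,
\[
 \int_D\zeta=\int_{\p D}\p_r\zeta\,d\theta=\int_D\big(|\n\zeta|^2+\zeta^2\big),
\]
and $\zeta$ minimizes the last integral among functions equal to $1$ on $\p D$. Comparing with the function $\eta$ of Lemma \ref{lem}(b), we find
\[
 e^{-C_1}A\le\int_D\zeta\le\frac{CA}{\log(1+A/L)} .
\]
Hence $A/L$ is bounded by a constant depending only on $M$. This proves Theorem \ref{thm:area}, and with it Theorem \ref{thm:main}. \qed

\section{Appendix: A cut-off function of small energy}

The following lemma uses neither PIC nor stability.

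\begin{lemma}\label{lem}
Let $u$ be a minimal disk spanning $\gamma$ in a compact Riemannian manifold $M$, and suppose that $A=\Area(u)$ is at least $L=L(\gamma)$. Then, with $C$ depending only on $M$:
\begin{itemize}
\item[(a)] $\int_D|K|\,da\le CA$;
\item[(b)] there is a Lipschitz function $\eta$ on $\bar D$, equal to $1$ on $\p D$, such that
\[
 \int_D\big(|\n\eta|^2+\eta^2\big)\,da\le\frac{CA}{\log(1+A/L)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
To remove the branch points we use the smooth metrics $g_\delta=(\lambda^2+\delta^2)|dz|^2$ on $\bar D$, where $0<\delta\le1$. Their area is at most $A+\pi$ and their boundary length is at most $2\pi L$. The metric $g_\delta$ is induced by the minimal immersion $(u,\delta z)$ into $M\times\C$. By the Gauss equation, its curvature satisfies $K_\delta\le\Lambda$ for a constant $\Lambda\ge0$ depending only on $M$.

The geodesic curvature of $\p D$ is given by
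\[
 k_\delta\,ds_\delta=\big(1+\tfrac12\p_r\log(\lambda^2+\delta^2)\big)\,d\theta .
\]
Where $\lambda=0$ this equals $d\theta$. Where $\lambda>0$ it is a convex combination of $d\theta$ and $k_0\,ds_0$, and $|k_0|\le|k_\gamma|$. Hence $\int_{\p D}|k_\delta|\,ds_\delta\le2\pi+L$. Since $|K_\delta|\le2\Lambda-K_\delta$, the Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
 \int_D|K_\delta|\,da_\delta+\int_{\p D}|k_\delta|\,ds_\delta\le2\Lambda(A+\pi)+2(2\pi+L)\le CA .
\end{equation}
Letting $\delta\to0$ and applying Fatou's lemma proves (a).

For (b) we work in the metric $g_1$. Let $d$ be the distance to $\p D$, let $\sigma$ be arclength on $\p D$, and let $c(\sigma)$ be the cut distance along the inward normal geodesic from $\sigma$. The normal coordinates $(\sigma,t)$, $0\le t<c(\sigma)$, cover $D$ up to a null set. In them $d=t$ and $da_1=J\,dt\,d\sigma$, where
\[
 J>0,\qquad J_{tt}=-K_1J,\qquad J(\sigma,0)=1,\qquad |J_t(\sigma,0)|=|k_1(\sigma)| .
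\]
Integrating twice in $t$ gives
\[
 J(\sigma,t)\le1+t\Big(|k_1(\sigma)|+\int_0^{c(\sigma)}|K_1|J\,dt'\Big).
\]
Put $a=L/A\le1$. Integrating in $\sigma$ and using \eqref{eq:GB}, we get
\[
 \ell(t):=\int_{\{c(\sigma)>t\}}J(\sigma,t)\,d\sigma\le2\pi L+CAt\le CA(t+a).
\]
Let $b=\log(1+1/a)$, and define
\[
 \eta=\frac1b\log\frac{1+a}{d+a}\ \text{ where } d\le1,\qquad\eta=0\ \text{ elsewhere}.
\]
Then $0\le\eta\le1$, and $\eta=1$ on $\p D$. The Dirichlet integral is conformally invariant and $da\le da_1$, so
\begin{align*}
 \int_D|\n\eta|^2\,da&=\frac1{b^2}\int_0^1\frac{\ell(t)}{(t+a)^2}\,dt\le\frac{CA}{b^2}\int_0^1\frac{dt}{t+a}=\frac{CA}{b},\\
 \int_D\eta^2\,da&\le\int_D\eta\,da_1\le\frac{CA}{b}\int_0^1(t+a)\log\frac{1+a}{t+a}\,dt\le\frac{2CA}{b}.
\end{align*}
The last step uses $\log x\le x$. Since $b=\log(1+A/L)$, this proves (b).
\end{proof}

\end{document}
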